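\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gen}{\mathrm{gen}}
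\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title[Double traces of Green's functions]{Double traces of Green's functions on hyperbolic $3$-space via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrero, Imamo\=glu, von Pippich and Schwagenscheidt expressed double traces of Green's functions on hyperbolic $3$-space through logarithms of primes and of real quadratic units. We give a short proof of their theorem which uses neither theta lifts nor harmonic Maass forms. Siegel's formula turns a double trace into an infinite sum of singular series, and Poisson summation together with Petersson's formula replaces this sum by a finite one. The argument applies to every imaginary quadratic field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} conjectured that suitable values of higher Green's functions at pairs of CM points on a modular curve are, up to a simple factor, logarithms of algebraic numbers. This was proved on average over both points by Gross, Kohnen and Zagier \cite{GKZ}, on average over one point by Bruinier, Ehlen and Yang \cite{BEY}, and in general by Bruinier, Li and Yang \cite{BLY}. Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{HIPS} discovered that the first of these results has a counterpart on hyperbolic $3$-space. The purpose of this note is to give a simpler proof of their theorem.

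We begin by recalling the statement. Let $D<0$ be a fundamental discriminant, and let $\OD$ and $\mathfrak d_D$ be the ring of integers and the different of $\Q(\sqrt D)$. Write $\H^3=\{z+rj: z\in\C,\ r>0\}$, with hyperbolic distance $d(\cdot,\cdot)$. The Green's function of $\Gamma=\PSL_2(\OD)$ is
\[
G_s(P_1,P_2)=\pi\sum_{\gamma\in\Gamma}\varphi_s\big(\cosh d(P_1,\gamma P_2)\big),\qquad
\varphi_s(x)=\frac{(x+\sqrt{x^2-1})^{-s}}{\sqrt{x^2-1}},
\]
for $\Re(s)>1$ and $P_1\notin\Gamma P_2$. For $m\in\frac1{|D|}\N$ let $L_m^+$ be the set of matrices $X=\left(\begin{smallmatrix}a&b\\ \overline b&c\end{smallmatrix}\right)$ of determinant $m$ with $a,c\in\N$ and $b\in\mathfrak d_D^{-1}$. It consists of finitely many orbits under the action $X\mapsto\gamma X\overline\gamma^t$ of $\Gamma$. Each $X\in L_m^+$ has a finite stabilizer $\Gamma_X$ and determines the \emph{special point} $P_X=\frac bc+\frac{\sqrt m}{c}j$. We are interested in the \emph{double trace}
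\[
\tr_m\tr_{m'}(G_s)=\sum_{X\in\Gamma\backslash L_m^+}\ \sum_{Y\in\Gamma\backslash L_{m'}^+}\frac{G_s(P_X,P_Y)}{|\Gamma_X|\,|\Gamma_Y|},
\]
which is symmetric in $m$ and $m'$.

Put $\chi_D=\left(\frac D\cdot\right)$, and let $S_k^\pm$ be the space of cusp forms $\sum a(l)q^l\in S_k(\Gamma_0(|D|),\chi_D)$ with $a(l)=0$ whenever $\chi_D(l)=\mp1$. For the discriminant $\Delta$ of a real quadratic field, let $\varepsilon_\Delta>1$ generate the group of totally positive units. We denote by $\mathcal L\subset\R$ the $\Q$-vector space spanned by the logarithms of the primes and the numbers $\log(\varepsilon_\Delta)/\sqrt\Delta$.

\begin{theorem}\label{thm main}
Let $D<0$ be a fundamental discriminant, and let $n\geq1$ be an integer for which $S_{1+2n}^+$ or $S_{1+2n}^-$ is trivial. If $m,m'\in\frac1{|D|}\N$ and $mm'$ is not a rational square, then
\[
\frac{1}{\sqrt{|D|mm'}}\,\tr_m\tr_{m'}(G_{2n})\in\mathcal L.
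\]
\end{theorem}

For prime discriminants $D$ and $S^+_{1+2n}=\{0\}$ this is \cite[Theorem~1.1]{HIPS}. We also prove its general form \cite[Theorem~4.15]{HIPS}, which concerns linear combinations of double traces and needs no vanishing hypothesis; see Theorem~\ref{thm general}. The description of the primes and discriminants that occur is recovered in Remark~\ref{rem which}. The twisted traces of \cite[Section~5]{HIPS} are not treated here.

The proof in \cite{HIPS} follows \cite{BEY}. It realizes a trace of $G_{2n}$ as a regularized theta lift, splits the theta kernel at special points, and applies the Siegel--Weil formula. The resulting integral is computed with Stokes' theorem, Rankin--Cohen brackets and a harmonic Eisenstein series of weight $1/2$. We know of no other proof, and the recent work \cite{AFHI} on pairs of points and hypersurfaces also relies on theta lifts.

Our proof keeps Siegel's formula and dispenses with the other tools. It rests on the fact that the Fourier transform of $J_{2n}(y)/|y|$ is, up to scaling, the elementary function
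\begin{equation}\label{eq Phi}
\Phi(x)=\begin{cases}T_{2n}(x),&|x|\leq1,\\ \big(|x|+\sqrt{x^2-1}\big)^{-2n},&|x|\geq1,\end{cases}
\end{equation}
where $T_{2n}(\cos\theta)=\cos 2n\theta$ is the Chebyshev polynomial. The second line is the numerator of $\varphi_{2n}$. There are three steps.
\begin{enumerate}
\item We sort the pairs $X,Y$ by their inner product $t=2\sqrt{mm'}\,x$. Siegel's formula counts these pairs as a constant times $\sqrt{x^2-1}\,\Sing(t)$, where $\Sing(t)$ is a singular series. The square root cancels the denominator of $\varphi_{2n}$, which leaves the part $x>1$ of the sum $\sum_t\Sing(t)\Phi(x)$.
\item By Poisson summation, the sum over \emph{all} $t$ is a limit of sums of Fourier coefficients of cuspidal Poincar\'e series of weight $1+2n$. It therefore vanishes, and the double trace is given by the finitely many terms with $|x|\leq1$.
\item For these terms, the Euler product of $\Sing(t)$ shows that $\pi^2\Sing(t)\in\mathcal L$.
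\end{enumerate}
We work with one genus of forms $Y$ at a time. This makes it unnecessary to classify local orbits or to determine local orthogonal groups, and it is the reason why $D$ need not be prime.

Expanding an averaged Green's function according to inner products, and comparing the result with a coefficient of a cusp form, is the original strategy of \cite{GZ,GKZ}. Step (2) is an analogue, at the edge of the critical strip, of Zagier's formula for sums of symmetric square $L$-values \cite[Theorem~1]{Za}. We prove it in the spirit of Balkanova and Frolenkov \cite{BF}, who derived such a formula from Petersson's. The use of Siegel's formula in step (1) comes from \cite{HIPS}, and the Euler products in step (3) are those familiar from Eisenstein series of half-integral weight \cite{BK}.

Section~\ref{sec prelim} collects what we need about cusp forms and Bessel functions. Section~\ref{sec singular} treats the singular series and contains step (3). Steps (1) and (2) are carried out in Section~\ref{sec traces}, which ends with an example.

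\section{Preliminaries}\label{sec prelim}

Throughout, $D<0$ is a fundamental discriminant, $n\geq1$ is an integer, $k=1+2n$, and $e(x)=e^{2\pi ix}$. A sum over $a\,(c)^*$ runs over the invertible residues modulo $c$.

\subsection{The lattice of hermitian forms}

Let $V$ be the rational vector space of hermitian matrices $X=\left(\begin{smallmatrix}a&b\\ \overline b&c\end{smallmatrix}\right)$ over $\Q(\sqrt D)$. The quadratic form $Q(X)=\det X$ has signature $(1,3)$, and we put $(X,Y)=Q(X+Y)-Q(X)-Q(Y)$. The conditions $a,c\in\Z$, $b\in\OD$ define an even lattice $L$. Its dual $L'$ is given by $a,c\in\Z$, $b\in\mathfrak d_D^{-1}$, and $|L'/L|=|D|$. For positive definite $X$ and $Y$, substituting $P_X$ and $P_Y$ into $\cosh d(P_1,P_2)=(|z_1-z_2|^2+r_1^2+r_2^2)/2r_1r_2$ gives
\begin{equation}\label{eq cosh}
\cosh d(P_X,P_Y)=\frac{(X,Y)}{2\sqrt{Q(X)Q(Y)}}.
\end{equation}

By an \emph{index} we mean a pair $(m,\mu)$ with $\mu\in L'/L$ and $0<m\in\Z+Q(\mu)$. We put $L^+_{m,\mu}=L_m^+\cap(L+\mu)$, and we let $L^{+,0}_{m,\mu}$ be the subset of vectors which are primitive in $L'$. Both sets are stable under $\Gamma$. For a $\Gamma$-invariant function $f$ on $\H^3$, the sums of $f(P_X)/|\Gamma_X|$ over their $\Gamma$-orbits are denoted by $\tr_{m,\mu}(f)$ and $\tr^0_{m,\mu}(f)$. Summing over $\mu$ gives $\tr_m(f)$ and $\tr_m^0(f)$.

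\subsection{Cusp forms and rational relations}

The Weil representation $\rho_L$ of $\SL_2(\Z)$ acts on the space with orthonormal basis $(\e_\mu)_{\mu\in L'/L}$ by
\[
\rho_L\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\e_\mu=e(Q(\mu))\e_\mu,\qquad
\rho_L\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\e_\mu=\frac{i}{\sqrt{|D|}}\sum_{\mu'\in L'/L}e(-(\mu,\mu'))\e_{\mu'}.
\]
Let $S_{k,L}$ be the space of cusp forms $f=\sum_\mu f_\mu\e_\mu=\sum_{m,\mu}a_f(m,\mu)q^m\e_\mu$ of weight $k$ for $\rho_L$. A \emph{rational relation} for $S_{k,L}$ is a finitely supported $\Q$-valued function $\lambda$ on the set of indices such that $\lambda(m,-\mu)=\lambda(m,\mu)$ and
\[
\sum_{m,\mu}\lambda(m,\mu)a_f(m,\mu)=0\qquad\text{for all }f\in S_{k,L}.
\]
Likewise, a rational relation for $S_k^-$ is a finitely supported $\lambda:\N\to\Q$ with $\sum_l\lambda(l)a(l)=0$ for all $\sum a(l)q^l\in S_k^-$. The following lemma serves only to translate our results into the scalar-valued language.

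\begin{lemma}\label{lem scalar}
If $\lambda$ is a rational relation for $S_k^-$, then $(m,\mu)\mapsto\lambda(m|D|)$ is one for $S_{k,L}$. Moreover, $S_k^+=\{0\}$ implies $S_k^-=\{0\}$.
\end{lemma}

\begin{proof}
Let $f\in S_{k,L}$. The group $\Gamma_0(|D|)$ acts on $\e_0$ through $\chi_D$ (see \cite[Section~4]{Sch}), so $f_0\in S_k(\Gamma_0(|D|),\chi_D)$. The function $\sum_\mu f_\mu(|D|\tau)$ is a multiple of the Fricke transform of $f_0$, and so lies in the same space. Its exponents $l=|D|Q(X)$, $X\in L'$, are congruent modulo $D$ to negatives of norms from $\OD$, whence $\chi_D(l)\neq1$. Thus it belongs to $S_k^-$, which proves the first claim.

As $\chi_D$ is primitive, $S_k(\Gamma_0(|D|),\chi_D)$ is spanned by normalized newforms $\sum a(l)q^l$. For such a form, $\sum\overline{a(l)}q^l$ lies in the same space, and $\overline{a(l)}=\chi_D(l)a(l)$ for $l$ prime to $D$; see \cite[Section~4.6]{Mi}. The sum of the two forms is an element $2q+\cdots$ of $S_k^+$. Hence $S_k^+=\{0\}$ forces the whole space to vanish.
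\end{proof}

\subsection{Petersson's formula}

For an index $(m,\mu)$, a vector $Z\in L'$ and $c\in\N$ we put
\begin{equation}\label{eq K}
K_c(m,\mu;Z)=\frac1{c^3}\sum_{a\,(c)^*}\ \sum_{X\in(L+\mu)/cL}e\left(\frac{a(Q(X)-m)-(X,Z)}{c}\right).
\end{equation}

\begin{lemma}\label{lem petersson}
Let $\lambda$ be a rational relation for $S_{k,L}$, and let $Z\in L'$ satisfy $l=Q(Z)>0$ and $\lambda(l,Z+L)=0$. Then
\[
\sum_{m,\mu}\lambda(m,\mu)m^n\sum_{c\geq1}\big(K_c(m,\mu;Z)+K_c(m,\mu;-Z)\big)J_{2n}\bigg(\frac{4\pi\sqrt{ml}}{c}\bigg)=0.
\]
\end{lemma}

\begin{proof}
Since $k\geq3$, the Poincar\'e series formed from $q^l\e_Z$ lies in $S_{k,L}$. Up to normalization, its coefficient of index $(m,\mu)$ is
\[
\sum_\pm\bigg(\delta_{m,l}\,\delta_{\mu,\pm Z}+\frac{2\pi}{i^{k}}\Big(\frac ml\Big)^n\sum_{c\geq1}J_{2n}\bigg(\frac{4\pi\sqrt{ml}}{c}\bigg)\frac1c\sum_{d\,(c)^*}\big\langle\rho_L(M)^{-1}\e_{\pm Z},\e_\mu\big\rangle\, e\Big(\frac{la+md}{c}\Big)\bigg),
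\]
where $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$; see \cite[Theorem~1.4]{Br}, applied to $(L,-Q)$. Shintani's formula \cite[Proposition~1.1]{Br}, applied to $M^{-1}$, reads
\[
\big\langle\rho_L(M)^{-1}\e_{Z},\e_\mu\big\rangle=\frac{-i}{c^2\sqrt{|D|}}\sum_{X\in(L+\mu)/cL}e\left(\frac{-dQ(X)+(X,Z)-al}{c}\right).
\]
So the expression $\frac1c\sum_d(\cdots)$ above equals $-i|D|^{-1/2}K_c(m,\mu;\mp Z)$. Now apply $\lambda$. The Kronecker deltas do not contribute, by the assumption on $Z$.
\end{proof}

\subsection{A Bessel integral}

For $m,m'>0$ and $0\leq\Re(s)<1$ we consider the Fourier pair
\[
g_{m,s}(y)=\frac{J_{2n}(4\pi\sqrt{mm'}\,y)}{|y|^{1+s}},\qquad F_{m,s}(t)=\int_\R g_{m,s}(y)e(-ty)\,dy.
\]
The function $g_{m,s}$ is even and continuous, it vanishes at $0$, and it is $O(|y|^{-3/2})$ at infinity. Thus $F_{m,s}(t)$ is continuous in $s$, and holomorphic for $0<\Re(s)<1$.

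\begin{lemma}\label{lem bessel}
With $\Phi$ as in \eqref{eq Phi} we have $F_{m,0}(t)=\frac{(-1)^n}{n}\Phi\big(t/2\sqrt{mm'}\big)$. If $0<\eta<1$, then $F_{m,s}(t)\ll(1+|t|)^{-1-\eta}$, uniformly for bounded $s$ with $0\leq\Re(s)\leq1-\eta$.
\end{lemma}

\begin{proof}
The first claim is the case $\kappa=2n$ of the classical integral \cite[6.693.2]{GR}
\[
\kappa\int_0^\infty J_\kappa(y)\cos(xy)\frac{dy}{y}=\begin{cases}\cos(\kappa\arcsin x),&0\leq x\leq1,\\ \cos(\pi\kappa/2)\,(x+\sqrt{x^2-1})^{-\kappa},&x\geq1.\end{cases}
\]
For $j=0,1,2$, the $j$-th derivative of $g_{m,s}$ is $O(|y|^{\eta-j})$ for $0<|y|\leq1$ and $O(|y|^{-3/2})$ for $|y|\geq1$. For $|t|\geq1$ we estimate the integral over $|y|\leq1/|t|$ trivially and integrate by parts twice on the complement. Every resulting term is $O(|t|^{-1-\eta})$.
\end{proof}

\section{Singular series and Siegel's formula}\label{sec singular}

From now on we fix an index $(m',\mu')$ and a vector $Y\in L^{+,0}_{m',\mu'}$. The space $W=Y^\perp$ is negative definite of dimension $3$, and we put $N=L\cap W$. As $Y$ is primitive in $L'$, there is an $X_1\in L$ with $(X_1,Y)=1$, and then $L=N+\Z X_1$. The projection of $X_1$ to $\Q Y$ is $Y/2m'$, so comparing Gram determinants gives
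\[
d_N:=|N'/N|=2m'|D|\in2\Z.
\]

In this section we also fix an index $(m,\mu)$. The letter $t$ denotes an element of $\Z+(\mu,Y)\subset\frac1{|D|}\Z$, and implied constants do not depend on $t$. The vectors $X\in L+\mu$ with $(X,Y)=t$ are $X=\frac{t}{2m'}Y+w$, where $w$ runs through a coset $C_t\in N'/N$. They satisfy
\begin{equation}\label{eq nu}
Q(X)-m=Q(w)+\nu_t,\qquad\text{where }\ \nu_t=\frac{t^2}{4m'}-m.
\end{equation}
The discriminant attached to $t$ is
\[
\delta_t=-2d_N\nu_t=|D|(4mm'-t^2).
\]

\subsection{Gauss sums}

The singular series of the equation $Q(w)+\nu_t=0$ on $C_t$ is
\[
\Sing_{m,\mu}(t,s)=\sum_{c\geq1}\frac{A_c(t)}{c^{s}},\qquad A_c(t)=\frac1{c^3}\sum_{a\,(c)^*}\ \sum_{w\in C_t/cN}e\left(\frac{a(Q(w)+\nu_t)}{c}\right).
\]
By the Chinese remainder theorem, $A_c(t)$ is multiplicative in $c$. We write $E_p(z)=\sum_{j\geq0}A_{p^j}(t)z^j$ for the Euler factors. Orthogonality of characters gives
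\begin{equation}\label{eq density}
\sum_{i=0}^jA_{p^i}(t)=\beta_{p,j}:=p^{-2j}\,\#\{w\in C_t/p^jN:\ Q(w)+\nu_t\equiv0\bmod p^j\}.
\end{equation}
In particular, $E_p$ has rational coefficients.

\begin{lemma}\label{lem gauss}
\begin{enumerate}
\item We have $|A_c(t)|\leq\sqrt{d_N/c}$. Hence $E_p(z)$ converges for $|z|<\sqrt p$, and $E_p(1)$ is the local density $\beta_p=\lim_j\beta_{p,j}$.
\item If $p\nmid d_ND$, then $A_p(t)=\big(\frac{\delta_t}{p}\big)p^{-1}$, and
\[
E_p(z)=1+\Big(\frac{\delta_t}p\Big)\frac zp\quad\text{if }\delta_t\in\Z_p^\times,\qquad
E_p(z)=\frac{1-z^2/p^2}{1-z^2/p}\quad\text{if }\delta_t=0.
\]
\item For every prime $p$ we have $E_p\in\Q(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The squared modulus of the sum over $w$ is $\sum_{v\in N/cN}e(aQ(v)/c)\sum_we(a(v,w)/c)$. The inner sum vanishes unless $v\in cN'$, which leaves at most $d_N$ classes $v$. So the sum over $w$ has modulus at most $\sqrt{d_Nc^3}$.

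(2) Here $p$ is odd, $2m'\in\Z_p^\times$, and the $p$-adic closure of $C_t$ is $N_p=N\otimes\Z_p$. We diagonalize $Q$ on $N_p$. The product of the diagonal coefficients is $-2d_N$ times the square of a unit, so the evaluation of quadratic Gauss sums gives
\[
\sum_{w\in N/p^jN}e\left(\frac{aQ(w)}{p^j}\right)=p^{3j/2}\cdot\begin{cases}1,&j\text{ even},\\ \epsilon_p^3\big(\frac{-2d_Na}{p}\big),&j\text{ odd},\end{cases}
\]
with $\epsilon_p=1$ or $i$ for $p\equiv1$ or $3\bmod4$. We multiply by $e(a\nu_t/p^j)$, reading $\nu_t\in\Z_p$ modulo $p^j$, and sum over $a$. For $j=1$ this produces a fourth Gauss sum and the stated value of $A_p(t)$. For $j\geq2$ and $\nu_t\in\Z_p^\times$ the sum vanishes, since the displayed expression depends only on $a$ modulo $p$. For $\nu_t=0$ we get $A_{p^j}(t)=0$ for odd $j$, and $A_{p^j}(t)=(1-1/p)p^{-j/2}$ for even $j\geq2$.

(3) We have $\beta_{p,j}=p^j\,\vol\{w\in C_t+N_p:Q(w)+\nu_t\in p^j\Z_p\}$, where $\vol(N_p)=1$. By Hensel's lemma, a compact open set without singular zeros of $Q(w)+\nu_t$ contributes an amount which is constant for large $j$. The only possible singular zero is $w=0$. So $E_p$ is a polynomial unless $\nu_t=0$ and $C_t\subset N_p$. In that case the contribution of $pN_p$ is $\beta_{p,j-2}/p$, and that of its complement is eventually constant. Hence $A_{p^j}(t)=A_{p^{j-2}}(t)/p$ for large $j$.
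\end{proof}

Put $\alpha(c)=\sup_t|A_c(t)|$. For $\sigma>0$, parts (1) and (2) give $\sum_j\alpha(p^j)p^{-j\sigma}=1+O(p^{-1-\sigma})$. Since $\alpha(cc')\leq\alpha(c)\alpha(c')$ for coprime $c$ and $c'$, it follows that
\begin{equation}\label{eq alpha}
\sum_{c\geq1}\alpha(c)c^{-\sigma}<\infty\qquad(\sigma>0).
\end{equation}
In particular, $\Sing_{m,\mu}(t,s)$ converges absolutely for $\Re(s)>0$.

\subsection{The value at \texorpdfstring{$s=0$}{s=0}}

As $W$ is definite and ternary, Hilbert reciprocity shows that $W_p=W\otimes\Q_p$ is anisotropic for at least one prime $p$.

\begin{proposition}\label{prop values}
The limit $\Sing_{m,\mu}(t)=\lim_{s\to0^+}\Sing_{m,\mu}(t,s)$ exists for every $t$.
\begin{enumerate}
\item If $\delta_t<0$, then $\Sing_{m,\mu}(t)=\prod_p\beta_p$, with the primes in increasing order. Moreover, $\Sing_{m,\mu}(t,s)\ll_\epsilon|t|^\epsilon$ for every $\epsilon>0$, uniformly in real $s>0$.
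\item If $\delta_t>0$ is not a square, then $\pi^2\Sing_{m,\mu}(t)\in\Q\cdot\log(\varepsilon_\Delta)/\sqrt\Delta$, where $\Delta$ is the discriminant of $\Q(\sqrt{\delta_t})$.
\item If $\delta_t$ is a square, possibly $0$, then $\pi^2\Sing_{m,\mu}(t)\in\Q\cdot\log p$ for each prime $p$ such that $W_p$ is anisotropic.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\delta_t\neq0$. Let $\Delta$ be the discriminant of $\Q(\sqrt{\delta_t})$, so that $\Delta=1$ if $\delta_t$ is a square. Let $\Sigma$ be the set of primes dividing $d_ND$ or the integer $D\delta_t$. By Lemma~\ref{lem gauss}(2),
\begin{equation}\label{eq euler}
\Sing_{m,\mu}(t,s)=\frac{L(\chi_\Delta,1+s)}{\zeta(2+2s)}\prod_{p\in\Sigma}\frac{1-\chi_\Delta(p)p^{-1-s}}{1-p^{-2-2s}}E_p(p^{-s}).
\end{equation}
For $\delta_t=0$ the same formula holds with $\Delta=1$, with $\Sigma$ the set of primes dividing $d_ND$, and with $1+s$ replaced by $1+2s$ in the two numerators. By Lemma~\ref{lem gauss}, each factor of the finite product lies in $\Q(p^{-s})$, is regular at $s=0$, and is bounded for $s\geq0$ independently of $p$ and $t$.

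Part (1) now follows from the convergence of the Euler product of $L(\chi_\Delta,1)$, together with the elementary estimates $L(\chi_\Delta,1+s)\ll\log|\Delta|$ and $B^{|\Sigma|}\ll_{B,\epsilon}|t|^\epsilon$ for fixed $B$. Part (2) follows from $\zeta(2)=\pi^2/6$ and Dirichlet's class number formula.

For (3) it suffices to show that $E_p(1)=\beta_p=0$. Indeed, we then have $E_p(p^{-s})=-E_p'(1)\,s\log p+O(s^2)$ with $E_p'(1)\in\Q$, and this cancels the simple pole in \eqref{eq euler}. Suppose that $\delta_t$ is a nonzero square and that $w\in W_p$ satisfies $Q(w)=-\nu_t$. Up to squares, the orthogonal complement of $w$ in $W_p$ has determinant $d_N/2\nu_t\sim-\delta_t\sim-1$. So it is isotropic, which is impossible. By compactness, $\beta_{p,j}=0$ for large $j$. If $\delta_t=0$, then anisotropy shows that $Q(w)\in p^j\Z_p$ confines $w$ to a ball of volume $O(p^{-3j/2})$. Hence $\beta_{p,j}\ll p^{-j/2}$, and again $\beta_p=0$.
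\end{proof}

\subsection{Siegel's formula}

Let $\A_f=\widehat\Z\otimes\Q$ be the ring of finite adeles. The group $\SO(W)(\A_f)$ acts on cosets of lattices in $W$ by acting on their closures in $W\otimes\A_f$. We use Siegel's theorem \cite{Si} in its version for lattice cosets \cite{vdB,Sh}. See \cite[Section~1]{KK} for the fact that averaging over $\mathrm O(W)$ and over $\SO(W)$ gives the same result.

\begin{theorem}[Siegel's formula]\label{thm siegel}
If $\nu_t>0$ and $dh$ denotes the invariant probability measure, then
\[
\int_{\SO(W)(\Q)\backslash\SO(W)(\A_f)}\#\{w\in hC_t:\ Q(w)=-\nu_t\}\,dh=4\pi\sqrt{\frac{2\nu_t}{d_N}}\ \prod_p\beta_p.
\]
\end{theorem}

The factor in front of the product is the real density. It is the derivative at $\nu_t$ of the volume $\frac{4\pi}3(2\nu)^{3/2}d_N^{-1/2}$ of the ball $-Q(w)\leq\nu$, measured so that $N$ has covolume $1$.

\section{Double traces of the Green's function}\label{sec traces}

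We keep the vector $Y\in L^{+,0}_{m',\mu'}$. In addition, we fix a rational relation $\lambda$ for $S_{k,L}$ such that
\begin{equation}\label{eq condition}
\lambda(r^2m',r\mu')=0\qquad\text{for all }r\in\N.
\end{equation}

\subsection{The trace over a genus}

For a commutative ring $R$ let
\[
G(R)=\{g\in\GL_2(\OD\otimes R):\det g\in R^\times\}.
\]
The action $g.X=gX\overline g^t/\det g$ identifies $G$ over $\Q$ with the group $\mathrm{GSpin}(V)$. Thus $G\to\SO(V)$ has kernel $\mathbb G_m$ and is surjective on points over $\Q$ and over $\A_f$. The subgroup $G(\Q)^+$ of elements of positive determinant is the one preserving positive definiteness.

Put $U=G(\widehat\Z)$. This group preserves $L'$ and each coset $L+\mu$. Indeed, for $b\in\mathfrak d_D^{-1}$ and $z\in\OD$ we have $\overline b\equiv-b$ and $\overline zb\equiv zb$ modulo $\OD$, so the upper right entry of $gX\overline g^t$ is congruent to $b\det g$ for $g\in U$. From $\A_f^\times=\Q_{>0}\widehat\Z^\times$ and strong approximation for $\SL_2$ over $\Q(\sqrt D)$ we obtain
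\begin{equation}\label{eq approx}
G(\A_f)=G(\Q)^+U,\qquad G(\Q)^+\cap U=\SL_2(\OD).
\end{equation}

The \emph{genus} $\gen(Y)$ is the set of positive definite vectors in $V\cap U.Y$. The set $L^{+,0}_{m',\mu'}$ is a finite disjoint union of genera, each stable under $\Gamma$. We write $\tr_{\gen(Y)}$ for the part of $\tr^0_{m',\mu'}$ that comes from $\gen(Y)$.

\begin{proposition}\label{prop trace}
For every index $(m,\mu)$ with $\lambda(m,\mu)\neq0$ we have
\[
\tr_{\gen(Y)}\tr_{m,\mu}(G_{2n})=4\pi^2\,\tr_{\gen(Y)}(1)\sqrt{\frac{m}{m'|D|}}\sum_{t>2\sqrt{mm'}}\Sing_{m,\mu}(t)\,\Phi\bigg(\frac{t}{2\sqrt{mm'}}\bigg).
\]
\end{proposition}

\begin{proof}
Let $Y'\in\gen(Y)$. If $X\in L^+_{m,\mu}$ had $P_X=P_{Y'}$, then $X=rY'$ with $r\in\N$, as $Y'$ is primitive. This is excluded by \eqref{eq condition}. So no singularity is met, and \eqref{eq cosh} gives
\begin{equation}\label{eq unfold}
\tr_{m,\mu}\big(G_{2n}(\,\cdot\,,P_{Y'})\big)=\pi\sum_{t>2\sqrt{mm'}}R_t(Y')\,\varphi_{2n}\bigg(\frac t{2\sqrt{mm'}}\bigg),
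\end{equation}
where $R_t(Y')$ is the number of $X\in L+\mu$ with $Q(X)=m$ and $(X,Y')=t$. Such $X$ are positive definite, since $t>0$.

We claim that the average of $R_t(Y')$ over $\Gamma\backslash\gen(Y)$, with weights $1/|\Gamma_{Y'}|$, is the integral in Theorem~\ref{thm siegel}. This is a standard double coset argument; compare \cite[Theorem~4.9]{HIPS}, where it is attributed to Shimura. Let $H\subset G$ be the stabilizer of $Y$, and put $U_Y=H(\A_f)\cap U$. Since $H$ is an extension of $\SO(W)$ by $\mathbb G_m$, we may take the integral over $H(\Q)\backslash H(\A_f)$ instead. Write $h\in H(\A_f)$ as $h=gu$ according to \eqref{eq approx}, and put $Y_h=g^{-1}.Y=u.Y$. This defines a map
\[
H(\Q)\backslash H(\A_f)/U_Y\to\Gamma\backslash\gen(Y),\qquad h\mapsto Y_h.
\]
It is surjective: by Witt's theorem, any $u.Y\in\gen(Y)$ equals $g^{-1}.Y$ for some $g\in G(\Q)^+$, and then $gu\in H(\A_f)$. It is injective: if $h=gu$ and $h'=g'u'$ have the same image, we can change $g'$ and $u'$ by an element of $\SL_2(\OD)$ so that $Y_h=Y_{h'}$, and then $h'=(g'g^{-1})h(u^{-1}u')\in H(\Q)hU_Y$.

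The measure of the double coset of $h$ is inversely proportional to the order of the group $H(\Q)\cap hUh^{-1}=H(\Q)\cap gUg^{-1}$. This group is conjugate to the stabilizer of $Y_h$ in $\SL_2(\OD)$, so its order is $2|\Gamma_{Y_h}|$. Finally, $h(L+\mu)=g(L+\mu)$. By \eqref{eq nu}, the map $X\mapsto g.X-\frac t{2m'}Y$ is therefore a bijection from the set counted by $R_t(Y_h)$ to $\{w\in hC_t:Q(w)=-\nu_t\}$. The claim follows.

With $x=t/2\sqrt{mm'}$ we have $\nu_t=m(x^2-1)$. By Theorem~\ref{thm siegel} and Proposition~\ref{prop values}(1), the average of $R_t(Y')$ equals
\[
4\pi\sqrt{\frac{m}{m'|D|}}\,\sqrt{x^2-1}\ \Sing_{m,\mu}(t).
\]
We now average \eqref{eq unfold} and use $\sqrt{x^2-1}\,\varphi_{2n}(x)=\Phi(x)$.
\end{proof}

\subsection{A summation formula}

The following identity takes the place of the theta lift and its evaluation. The inner sum runs over all $t\in\Z+(\mu,Y)$.

\begin{proposition}\label{prop summation}
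We have
\[
\sum_{m,\mu}\lambda(m,\mu)m^n\sum_{t}\Sing_{m,\mu}(t)\,\Phi\bigg(\frac{t}{2\sqrt{mm'}}\bigg)=0.
\]
\end{proposition}

\begin{proof}
For an index $(m,\mu)$ and $0<\Re(s)<1$ put
\[
\Psi_{m,\mu}(s)=\sum_t\Sing_{m,\mu}(t,s)F_{m,s}(t)=\sum_{c\geq1}c^{-s}\sum_tA_c(t)F_{m,s}(t).
\]
By \eqref{eq alpha} and Lemma~\ref{lem bessel}, the double series converges absolutely and locally uniformly. So $\Psi_{m,\mu}$ is holomorphic in this strip.

Recall that $L=N+\Z X_1$ with $(X_1,Y)=1$. The translation $X\mapsto X+cX_1$ shows that $A_c(t)$ has period $c$. As $t$ runs modulo $c$ and $w$ runs through $C_t/cN$, the vector $X=\frac t{2m'}Y+w$ runs through $(L+\mu)/cL$. Comparing with \eqref{eq K}, we find
\begin{equation}\label{eq dft}
\sum_{t\bmod c}A_c(t)\,e(-rt/c)=K_c(m,\mu;rY)\qquad(r\in\Z).
\end{equation}
Both $F_{m,s}$ and $g_{m,s}$ are continuous and $O(|x|^{-1-\eta})$ at infinity for some $\eta>0$. We may thus apply Poisson summation in each residue class modulo $c$, and obtain
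\begin{equation}\label{eq poisson}
\Psi_{m,\mu}(s)=\sum_{c\geq1}c^{-1-s}\sum_{r\in\Z}K_c(m,\mu;rY)\,g_{m,s}(r/c).
\end{equation}
By \eqref{eq dft}, the modulus $|K_c(m,\mu;rY)|$ depends only on $r$ modulo $c$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_{r\bmod c}|K_c(m,\mu;rY)|\leq c\,\Big(\sum_{t\bmod c}|A_c(t)|^2\Big)^{1/2}\leq c^{3/2}\alpha(c).
\]
Since $\sum_{l\in\Z}|g_{m,s}(y+l)|$ is bounded in $y$, it follows from \eqref{eq alpha} that \eqref{eq poisson} converges absolutely for $\frac12<\Re(s)<1$. In this range we interchange the two sums. As $g_{m,s}(0)=0$, we get
\[
\Psi_{m,\mu}(s)=\sum_{r\geq1}\frac1{r^{1+s}}\sum_{c\geq1}\big(K_c(m,\mu;rY)+K_c(m,\mu;-rY)\big)J_{2n}\bigg(\frac{4\pi r\sqrt{mm'}}c\bigg).
\]
By \eqref{eq condition}, Lemma~\ref{lem petersson} applies to $Z=rY$ for every $r\geq1$. Hence
\[
\sum_{m,\mu}\lambda(m,\mu)m^n\,\Psi_{m,\mu}(s)=0
\]
for $\frac12<\Re(s)<1$, and by the identity theorem for $0<\Re(s)<1$.

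It remains to let $s\to0^+$ in the definition of $\Psi_{m,\mu}$. All but finitely many $t$ have $\delta_t<0$. By Proposition~\ref{prop values}(1) and Lemma~\ref{lem bessel}, the corresponding terms are $O(|t|^{\epsilon-3/2})$, uniformly for $0<s\leq\frac12$. So the limit may be taken term by term, and the formula for $F_{m,0}$ finishes the proof.
\end{proof}

\subsection{Evaluation of the double traces}

We now arrive at a finite formula, the counterpart of \cite[Theorem~4.12]{HIPS}, and at the general form of the main theorem.

\begin{theorem}\label{thm general}
Let $D<0$ be a fundamental discriminant, let $n\geq1$, and let $(m',\mu')$ be an index. Let $\lambda$ be a rational relation for $S_{1+2n,L}$ which satisfies \eqref{eq condition}. For every $Y\in L^{+,0}_{m',\mu'}$ we have
\begin{multline}\label{eq formula}
\sum_{m,\mu}\lambda(m,\mu)m^{n-1/2}\,\tr_{\gen(Y)}\tr_{m,\mu}(G_{2n})\\
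=-\frac{2\pi^2\,\tr_{\gen(Y)}(1)}{\sqrt{m'|D|}}\sum_{m,\mu}\lambda(m,\mu)m^n\sum_{\substack{t\in\Z+(\mu,Y)\\ t^2\leq4mm'}}T_{2n}\bigg(\frac t{2\sqrt{mm'}}\bigg)\Sing_{m,\mu}(t).
\end{multline}
Consequently,
\[
\frac1{\sqrt{m'|D|}}\sum_{m,\mu}\lambda(m,\mu)m^{n-1/2}\,\tr^0_{m',\mu'}\tr_{m,\mu}(G_{2n})\in\mathcal L.
\]
\end{theorem}

\begin{proof}
The substitution $w\mapsto-w$ gives $\Sing_{m,-\mu}(-t)=\Sing_{m,\mu}(t)$. Since $\lambda(m,-\mu)=\lambda(m,\mu)$ and $\Phi$ is even, the ranges $t>2\sqrt{mm'}$ and $t<-2\sqrt{mm'}$ contribute equally to Proposition~\ref{prop summation}. Each of them thus gives $-\frac12$ times the contribution of $t^2\leq4mm'$. Together with Proposition~\ref{prop trace}, this proves \eqref{eq formula}.

The polynomial $T_{2n}$ is even and has integral coefficients, so its values in \eqref{eq formula} are rational. The number $\tr_{\gen(Y)}(1)$ is rational as well. For $t^2\leq4mm'$ we have $\delta_t\geq0$, and hence $\pi^2\Sing_{m,\mu}(t)\in\mathcal L$ by Proposition~\ref{prop values}. Summing over the genera in $L^{+,0}_{m',\mu'}$ gives the second claim.
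\end{proof}

By Lemma~\ref{lem scalar}, summation over $\mu'$ yields the scalar-valued version.

\begin{corollary}\label{cor scalar}
Let $\lambda$ be a rational relation for $S^-_{1+2n}$, and let $m'\in\frac1{|D|}\N$ satisfy $\lambda(r^2m'|D|)=0$ for all $r\in\N$. Then
\[
\frac1{\sqrt{m'|D|}}\sum_{m}\lambda(m|D|)m^{n-1/2}\,\tr^0_{m'}\tr_m(G_{2n})\in\mathcal L.
\]
\end{corollary}

\begin{remark}
In \cite[Lemma~2.3 and Corollary~4.17]{HIPS} the space $S^+_k$ stands in place of $S^-_k$. With the definition of $S_k^+$ given there, this appears to be a sign slip, because $\chi_D(|D|Q(X))\neq1$ for all $X\in L'$. It does not affect Theorems~1.1 and~4.15 of \cite{HIPS}, which we obtain as stated.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By Lemma~\ref{lem scalar}, either hypothesis gives $S^-_{1+2n}=\{0\}$. So the characteristic function $\lambda$ of $\{m|D|\}$ is a rational relation for this space. Every form in $L^+_{m'}$ is a positive integral multiple of a unique primitive form, with the same special point and the same stabilizer. Hence $\tr_{m'}=\sum_r\tr^0_{m'/r^2}$, where $r\in\N$ and $r^2\mid m'|D|$. As $mm'$ is not a square, Corollary~\ref{cor scalar} applies to each $m'/r^2$. The theorem follows, since $m^{n-1/2}/\sqrt{m'|D|/r^2}$ is a nonzero rational multiple of $1/\sqrt{|D|mm'}$.
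\end{proof}

\begin{remark}\label{rem which}
The proof shows that the discriminants $\Delta$ needed in Theorem~\ref{thm main} belong to the fields $\Q\big(\sqrt{|D|(4mm'-t^2)}\big)$ with $t\in\frac1{|D|}\Z$ and $t^2<4mm'$. A term $\log p$ can arise only if one of the numbers $|D|(4mm'-t^2)$ is a square. Moreover, $p$ must be the only prime at which $W$ is anisotropic, by Proposition~\ref{prop values}(3) and the linear independence of logarithms of distinct primes. By Witt cancellation, $Q|_W$ is equivalent to $-m'x^2-|b|^2$, so $W_p$ is anisotropic exactly when $(-m',D)_p=-1$. This recovers \cite[Remark~1.2]{HIPS}.
\end{remark}

\begin{example}
Take $D=-4$, $m'=1$ and $m=\frac12$. Let $Y$ be the identity matrix, so that $d_N=8$, and let $\mu$ be the class of $b=\frac{1+i}2$. Only $t=0$ and $t=\pm1$ occur in \eqref{eq formula}, and $\Sigma=\{2\}$ in \eqref{eq euler}. In suitable coordinates on $C_t$ we have
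\[
-Q(w)-\nu_t=x^2+tx+y^2+y+z^2+z+1\qquad(t=0,\pm1).
\]
For $t=0$ all $\beta_{2,j}$ equal $1$, because $y^2+y$ is equidistributed in $2\Z_2$. For $t=\pm1$ the polynomial takes only odd values, so $E_2(2^{-s})=1-2^{-s}$. Since $\delta_0=8$ and $\delta_{\pm1}=4$, we find
\[
\pi^2\Sing_{m,\mu}(0)=8L(\chi_8,1),\qquad\pi^2\Sing_{m,\mu}(\pm1)=4\log2.
\]
The sets $L_1^+$ and $L^+_{1/2}$ are single orbits, with stabilizers of orders $4$ and $12$, and $S_3^-=S_5^-=\{0\}$. For $n=1,2$, formula \eqref{eq formula} therefore reads
\[
\frac1{\sqrt2}\,G_{2n}\bigg(j,\frac{1+i}2+\frac{\sqrt2}2j\bigg)=-48\Big((-1)^nL(\chi_8,1)+\cos\Big(\frac{\pi n}2\Big)\log2\Big).
\]
The two values $48L(\chi_8,1)$ and $48\log2-48L(\chi_8,1)$ agree with \cite[Example~1.3]{HIPS}.
\end{example}

\end{document}
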